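\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Optimal regularity of subsonic-sonic Euler flows with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady planar solutions of the full compressible Euler system as their maximal Mach number tends to one. The limiting subsonic-sonic flows have been constructed by compensated compactness, as bounded weak solutions. We prove that they are Lipschitz continuous up to solid walls when the Bernoulli function and the entropy are $C^{1,\alpha}$ functions of the stream function, and we give an example that is not $C^1$. Away from stagnation, the pressure and the flow angle satisfy a Lipschitz estimate that is independent of the vorticity and the entropy, and therefore persists across vortex sheets. The proof combines a blow-up argument with a De Giorgi iteration, in which genuine nonlinearity makes up for the loss of ellipticity.
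\end{abstract}

\maketitle

\section{Introduction}

A steady gas flow behaves very differently below and above the speed of sound. Below it, the pressure is governed by an elliptic equation; above it, the equations are hyperbolic and shocks may form. As the flow through a nozzle is made faster, one expects it to stay subsonic until the speed of sound is first reached somewhere. The resulting critical flow is called \textit{subsonic-sonic}. Its equations degenerate on a set that depends on the solution, and the constants in the usual elliptic estimates blow up as the critical state is approached. It is a basic question whether the flow itself remains regular.

We answer this question for the full Euler system in the plane,
\begin{equation}\label{eq:euler}
\begin{cases}
\dv(\rho\bu)=0 & \text{ in }\Omega,\\
\dv(\rho\bu\otimes\bu)+\nabla p=0 & \text{ in }\Omega,\\
\dv(\rho\bu H)=0 & \text{ in }\Omega,\\
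\bu\cdot\nu=0 & \text{ on }\partial\Omega.
\end{cases}
\end{equation}
Here $\rho$, $\bu$, and $p$ are the density, velocity, and pressure of a polytropic gas with exponent $\gamma>1$, and $\nu$ is the normal to the wall. The speed, sound speed, Mach number, Bernoulli function, and entropy function are
$$
q=|\bu|,\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac qc,\qquad H=\frac{q^2}{2}+\frac{c^2}{\gamma-1},\qquad S=\frac{p}{\rho^{\gamma}}.
$$
Where $q>0$, the \textit{flow angle} $\theta$ is defined by $\bu=q(\cos\theta,\sin\theta)$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ may be arbitrarily large.

\subsection{History and motivation}
The theory began with \textit{potential flows}, for which $\omega=0$ and $H$ and $S$ are constant. Shiffman, Bers, Finn, and Gilbarg studied subsonic flows past a profile, which exist up to a critical value of the incoming speed; see the monograph \cite{B58}. The passage to the critical value came much later. Chen, Dafermos, Slemrod, and Wang \cite{CDSW07} and Xie and Xin \cite{XX07} used compensated compactness to show that planar subsonic flows converge almost everywhere, along a subsequence, to a weak solution with $M\le1$. Huang, Wang, and Wang \cite{HWW11} did the same in higher dimensions.

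Compensated compactness gives no regularity for the limit. For planar potential flows, regularity was obtained by Wang and Xin \cite{WX21}, who constructed Lipschitz subsonic-sonic flows in general symmetric nozzles and located their sonic points. This is the closest earlier result to ours. It uses the special structure of potential flow, which reduces to a scalar degenerate elliptic equation for the speed.

Subsonic nozzle flows \textit{with vorticity} were constructed by Xie and Xin \cite{XX10}, Chen, Deng, and Xiang \cite{CDX12}, and Du, Xie, and Xin \cite{DXX14}. Chen, Huang, and Wang \cite{CHW16} established the subsonic-sonic limit for \eqref{eq:euler}. Chen, Huang, Wang, and Xiang \cite{CHWX19} extended it to flows with large vorticity, and to flows with vortex sheets and entropy waves, across which $H$ and $S$ jump. In the subsonic range, they showed that such a discontinuity is a Lipschitz curve; see also \cite{CDY26} for recent work on these flows. In both \cite{CHW16} and \cite{CHWX19}, the critical flow is obtained as a bounded weak solution. Smooth rotational flows that reach the speed of sound have been constructed near special backgrounds \cite{WXY21}. To our knowledge, however, it was not known whether the general limits in \cite{CHW16,CHWX19} are continuous, even for smooth data.

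\subsection{Setting}
Our estimates are local. Throughout the paper, $K\ge1$ and
\begin{equation}\label{eq:wall}
\Omega=\{x_2>f(x_1)\},\qquad f\in C^3(\R),\qquad |f'|+|f''|+|f'''|\le K .
\end{equation}
We write $\Omega_r:=\overline\Omega\cap B_r$. There is no condition on $f(0)$, so the wall may miss $B_r$, and the interior case is included.

\begin{defn}
A \textit{subsonic flow} in $\Omega_r$ is a solution $(\rho,\bu,p)\in C^1(\Omega_r)$ of \eqref{eq:euler} in $B_r$ such that $\rho>0$, $p>0$, and $M<1$ at every point of $\Omega_r$.
\end{defn}

We never assume a quantitative lower bound for $1-M$.

\subsection{Main results and strategy}
The first theorem requires no information on the density, the entropy, or the vorticity.

\begin{thm}[Estimate for the pressure and the flow angle]\label{thm:main1}
Let $(\rho,\bu,p)$ be a subsonic flow in $\Omega_1$ such that
\begin{equation}\label{eq:hyp1}
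K^{-1}\le p\le K\qquad\text{and}\qquad M\ge K^{-1}.
\end{equation}
Then
$$
|\nabla p|+|\nabla\theta|\le C\quad\text{ in }\Omega_{1/2},
$$
where $C$ depends only on $\gamma$ and $K$.
\end{thm}

Parallel shear flows show that $\nabla q$ and $\nabla\rho$ cannot be bounded under these assumptions. They can be bounded when the data carried by the streamlines are regular, and stagnation points are then allowed. Let $\bu^\perp=(-u_2,u_1)$.

\begin{thm}[Estimate for the full state]\label{thm:main2}
Let $\alpha\in(0,1)$, and let $\mathcal H,\mathcal S:\R\to[K^{-1},K]$ have $C^{1,\alpha}$ norms at most $K$. Let $(\rho,\bu,p)$ be a subsonic flow in $\Omega_1$ with a stream function $\psi$ such that
\begin{equation}\label{eq:hyp2}
\begin{gathered}
\nabla\psi=\rho\bu^\perp,\qquad H=\mathcal H(\psi),\qquad S=\mathcal S(\psi),\\
\omega=\frac{\rho^\gamma}{\gamma-1}\,\mathcal S'(\psi)-\rho\,\mathcal H'(\psi).
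\end{gathered}
\end{equation}
Then
$$
|\nabla\rho|+|\nabla\bu|+|\nabla p|\le C\quad\text{ in }\Omega_{1/2},
$$
where $C$ depends only on $\gamma$, $\alpha$, and $K$.
\end{thm}

System \eqref{eq:hyp2} is the usual stream function formulation, in which nozzle flows are constructed; see \cite[Section~3]{CHWX19}. Wherever $\bu\neq0$, its last identity follows from the other three and the momentum equation. Both theorems pass to the sonic limit.

\begin{cor}[Regularity of subsonic-sonic limits]\label{cor:limit}
Let $(\rho_j,\bu_j,p_j)$ be subsonic flows in $\Omega_1$ that converge almost everywhere to $(\rho,\bu,p)$.
\begin{enumerate}[$(i)$]
\item If they satisfy \eqref{eq:hyp1} with a fixed $K$, then $p$ and $\bu/|\bu|$ are locally Lipschitz in $\Omega_1$, and $p_j$ and $\bu_j/|\bu_j|$ converge locally uniformly. The streamlines converge locally in $C^1$ to those of the limit, which are $C^{1,1}$ curves.
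\item If they satisfy the assumptions of Theorem~\ref{thm:main2} with fixed $K$ and $\alpha$, then $(\rho,\bu,p)$ is locally Lipschitz in $\Omega_1$, and the convergence is locally uniform.
\end{enumerate}
\end{cor}

\begin{rem}[Nozzle flows]
In a nozzle, $\mathcal H$ and $\mathcal S$ are the upstream profiles, written as functions of the mass. The assumptions of $(ii)$ hold if the upstream states are bounded in $C^{1,\alpha}$, with density, pressure, and speed bounded below. This is the situation in \cite[Section~3]{CHW16}, and in \cite[Section~7]{CHWX19} for smooth inflow. These subsonic-sonic solutions are therefore locally Lipschitz in the open nozzle. They are Lipschitz in the closed nozzle if the walls, which are taken $C^{2,\alpha}$ in those papers, are bounded in $C^3$. The discontinuous flows in \cite{CHWX19} are limits of smooth ones. Thus $(i)$ applies to them, and to their sonic limits, wherever the approximations stay away from stagnation. There, the pressure is Lipschitz across the vortex sheet, and the sheet has bounded curvature.
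\end{rem}

Lipschitz continuity cannot be improved, even in the interior and for analytic data.

\begin{thm}[Optimality]\label{thm:main3}
For every $\gamma>1$, there is a sequence of analytic subsonic flows in $B_1$, satisfying the assumptions of Theorems~\ref{thm:main1} and~\ref{thm:main2} with a fixed $K$, that converges uniformly to a flow with the following properties. It is sonic on a diameter and subsonic elsewhere, and its pressure and speed are not differentiable at any point of that diameter.
\end{thm}

We now describe the proof of Theorem~\ref{thm:main1}. Take the stream function as a coordinate $y$, and let $t$ be a coordinate along the streamlines. Near the sonic state, a model for \eqref{eq:euler} is
$$
p_{yy}+\big((p-p_*(y))^2\big)_{tt}=0,\qquad p>p_*(y),
$$
where $p_*(y)$ is the sonic pressure of the streamline $y$. There are two difficulties: the equation degenerates in the $t$ direction, and $p_*$ has no controlled regularity. Because of the second one, we differentiate only in $t$, as in the theory of laminates \cite{CKV86}. In the full system, this gives two first order equations for
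$$
v=p_t\qquad\text{and}\qquad k=(\tan\theta)_t .
$$
Their Jacobian structure yields Caccioppoli inequalities for truncations of both $v$ and $k$ (Lemma~\ref{lem:cacc}). In these inequalities, $v_t^2$ carries the degenerate weight $\mu=1-M^2$.

The key observation is that the weight is tied to the unknown by the identity
\begin{equation}\label{eq:key}
\mu_t=\beta v,\qquad \beta=\frac{2+(\gamma-1)M^2}{\gamma p}>0,
\end{equation}
which expresses the genuine nonlinearity of the gas. On the support of a truncation of $v$, the weight is therefore monotone along streamlines, with a definite slope. Since it is also positive, it degenerates at most linearly. This is enough for a Sobolev inequality with a gain of integrability (Lemma~\ref{lem:sob}), and De Giorgi's method \cite{DG57} shows that $v$ and $k$ are small if they are bounded and the energy is small (Proposition~\ref{prop:DG}).

If Theorem~\ref{thm:main1} failed, we could rescale to obtain flows on larger and larger discs whose gradients are bounded, and of size one at the origin. A logarithmic cut-off shows that their energy tends to zero, which is a contradiction. Theorem~\ref{thm:main2} follows from a second blow-up, in which the vorticity disappears.

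\begin{rem}[Open problems]
Our results concern subsonic flows and their limits. We do not know whether they extend to arbitrary bounded weak solutions with $M\le1$. We also do not treat three-dimensional flows, or determine the least regularity of the wall that is needed.
\end{rem}

\subsection{Organization of the paper}
Section~\ref{s:prelim} contains the equations for $p$ and $\theta$ and an energy inequality. We derive the system for $v$ and $k$ in Section~\ref{s:lagr}, and carry out the De Giorgi iteration in Section~\ref{s:DG}. Theorems~\ref{thm:main1} and~\ref{thm:main2} and Corollary~\ref{cor:limit} are proved in Section~\ref{s:blowup}, and Theorem~\ref{thm:main3} in Section~\ref{s:example}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Where $q>0$, we set $\be=\bu/q$, $\partial_s=\be\cdot\nabla$, and $\partial_n=\be^\perp\cdot\nabla$. The angle $\theta$ is defined locally up to a multiple of $2\pi$, so $\nabla\theta$ is defined globally. Subscripts $s,n,t,y,p,z$ denote derivatives, $\nabla^2$ is the Hessian, and $\kappa$ is the curvature of $\partial\Omega$.

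\subsection{The pressure and the flow angle}
For a $C^1$ solution of \eqref{eq:euler}, both $H$ and $S$ are constant along streamlines. Hence, the substitution of Munk and Prim \cite{MP47},
\begin{equation}\label{eq:MP}
(\rho,\bu,p)\mapsto\big(S^{1/\gamma}\rho,\;S^{-1/(2\gamma)}\bu,\;p\big),
\end{equation}
gives another $C^1$ solution. It has the same $p$, $\theta$, and $M$, and it satisfies $p=\rho^\gamma$.

Where $q>0$, the momentum equation reads $\rho qq_s=-p_s$ and $\rho q^2\theta_s=-p_n$. Since $\dv\be=\theta_n$, the continuity equation reads $(\rho q)_s+\rho q\theta_n=0$. Using $\rho_s=p_s/c^2$ and $\rho q^2=\gamma pM^2$, we get
\begin{equation}\label{eq:intrinsic}
p_n=-\gamma pM^2\,\theta_s,\qquad \theta_n=\frac{1-M^2}{\gamma pM^2}\,p_s .
\end{equation}
In particular, under \eqref{eq:hyp1},
\begin{equation}\label{eq:along}
|\nabla p|+|\nabla\theta|\le C(\gamma,K)\big(|p_s|+|\theta_s|\big).
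\end{equation}

\subsection{An energy inequality}
The next lemma uses the classical fact that the Jacobian of $(p,\theta)$ has a sign. Related identities for the flow angle appear in the incompressible theory; see \cite{HN17,GLXX26}.

\begin{lem}\label{lem:energy}
Let $(\rho,\bu,p)$ be a subsonic flow in $\Omega_r$ satisfying \eqref{eq:hyp1}. For every Lipschitz function $\eta$ with compact support in $B_r$,
$$
\int_\Omega\eta^2\big(|\nabla\theta|^2+(1-M^2)p_s^2\big)\le C\int_\Omega|\nabla\eta|^2+C\int_{\partial\Omega}\eta^2|\kappa|,
$$
where $C$ depends only on $\gamma$ and $K$.
\end{lem}

\begin{proof}
Let $J=\det(\nabla p,\nabla\theta)=p_s\theta_n-p_n\theta_s$. By \eqref{eq:intrinsic},
$$
J=\frac{1-M^2}{\gamma pM^2}\,p_s^2+\gamma pM^2\theta_s^2\ \ge\ \frac1C\big(|\nabla\theta|^2+(1-M^2)p_s^2\big),
$$
where we used $\theta_n^2\le C(1-M^2)p_s^2$. The form $d\theta$ is continuous and closed, so Stokes' theorem gives
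$$
\int_\Omega\eta^2J=-2\int_\Omega\eta\,p\det(\nabla\eta,\nabla\theta)+\int_{\partial\Omega}\eta^2p\,d\theta .
$$
The wall is a streamline, and thus $|\theta_s|=|\kappa|$ on it. We conclude by Young's inequality.
\end{proof}

\section{The equations in Lagrangian coordinates}\label{s:lagr}

We use the von Mises coordinates
$$
(t,y)=(x_1,\psi(x)),\qquad\text{where }\nabla\psi=\rho\bu^\perp,
$$
as in \cite{CHWX19}. Their Jacobian is $\rho u_1$, and they map the wall to a line $\{y=y_0\}$. Given $y_0\in[-\infty,0]$, define
$$
R_r:=(-r,r)\times(\max\{-r,y_0\},\,r).
$$
We set $W:=(-1,1)\times\{y_0\}$ if $y_0>-1$, and $W:=\emptyset$ otherwise. The following definition lists all the properties of the differentiated equations that we need. It imposes no bound on any $y$-derivative.

\begin{defn}\label{def:pair}
Let $L\ge1$. Two functions $v,k\in H^1(R_1)\cap C(\overline R_1)$ form an \textit{$L$-admissible pair} if they solve
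\begin{equation}\label{eq:system}
\begin{cases}
Dv+a\,k_t=F,\\
Dk-b\,v_t=Q:=g_0v^2+g_1vk+g_2k^2,\\
\mu_t=\beta v,
\end{cases}
\qquad D:=\partial_y+\sigma\partial_t,
\end{equation}
almost everywhere in $R_1$, with $a,b,\beta,F\in C(\overline R_1)$ and $\mu,\sigma,g_i\in C^1(\overline R_1)$, and the following conditions hold:
\begin{enumerate}[$(i)$]
\item $0<\mu\le1$, and $a$, $\beta$, and $b/\mu$ take values in $[L^{-1},L]$;
\item $v$, $k$, $F$, $\sigma$, $\sigma_t$, $g_i$, and $\partial_tg_i$ are bounded in absolute value by $L$;
\item on $W$, $k$ is a $C^1$ function of $t$, with $|k_t|\le L$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:lagr}
Consider a subsonic flow satisfying \eqref{eq:hyp1} and
$$
p=\rho^\gamma,\qquad|\theta|\le\pi/4,\qquad|\nabla p|+|\nabla\theta|\le2
$$
on a set that $(t,y)$ maps diffeomorphically onto $\overline R_2$. If $y_0>-2$, assume that $\{y=y_0\}$ is the image of the wall. Let $z=\tan\theta$. Then
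\begin{equation}\label{eq:vk}
v:=p_t=\frac{p_s}{\cos\theta},\qquad k:=z_t=\frac{\theta_s}{\cos^3\theta}
\end{equation}
form an $L$-admissible pair, with $\mu=1-M^2$ and $L=L(\gamma,K)$. Moreover, $k=f''$ on $W$.
\end{lem}

\begin{proof}
\textbf{Step 1:} \textit{The first order system.} We have $\partial_t=\partial_1+z\partial_2$ and $\partial_2=\rho u_1\partial_y$. This gives the identities in \eqref{eq:vk}, and shows that $v$ and $k$ are bounded by an absolute constant. Since $H_t=0$, the Bernoulli function is a $C^1$ function of $y$. Thus
$$
q=q(p,y)=\Big(2H(y)-\frac{2\gamma}{\gamma-1}\,p^{1-1/\gamma}\Big)^{1/2},
$$
and
\begin{equation}\label{eq:qp}
q_p=-\frac1{\rho q},\qquad q_{pp}=-\frac{1-M^2}{\rho^2q^3},\qquad (M^2)_p=-\frac{2+(\gamma-1)M^2}{\gamma p}.
\end{equation}
The last identity gives \eqref{eq:key}. Define $G(p,z,y):=q(p,y)\sqrt{1+z^2}$, so that $G_z=u_2$ and $G_p=-1/(\rho u_1)$.

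The second component of the momentum equation is $(u_2)_t+p_y=0$. The height $x_2$, as a function of $(t,y)$, has derivatives $z$ and $1/(\rho u_1)$. Hence,
\begin{equation}\label{eq:cons}
p_y+(G_z)_t=0,\qquad z_y+(G_p)_t=0 .
\end{equation}
With $a=G_{zz}$, $b=-G_{pp}$, and $\sigma=G_{pz}$, this becomes
\begin{equation}\label{eq:first}
Dp=-a\,z_t,\qquad Dz=b\,p_t .
\end{equation}
By \eqref{eq:hyp1}, both $\rho$ and $q=Mc$ lie between positive constants depending only on $\gamma$ and $K$. Therefore, the derivatives of $G$ in $(p,z)$ up to order four are bounded along the flow by $C(\gamma,K)$. Since
$$
a=\frac{q}{(1+z^2)^{3/2}},\qquad b=\frac{\sqrt{1+z^2}}{\rho^2q^3}\,\mu,
$$
condition $(i)$ holds.\medskip

\textbf{Step 2:} \textit{Qualitative regularity.} By \eqref{eq:first}, we have $p_t=b^{-1}Dz$ and $p_y=-\sigma b^{-1}Dz-az_t$. Thus $z$ is a weak solution of
$$
\partial_y\big(b^{-1}Dz\big)+\partial_t\big(\sigma b^{-1}Dz+az_t\big)=0\quad\text{ in }R_2 .
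$$
For each fixed subsonic flow, this equation is uniformly elliptic, with $C^1$ coefficients. On the wall, $z=f'(t)$ is of class $C^2$. The interior and boundary $H^2$ estimates \cite[Sections~8.3 and~8.4]{GT01} give $z\in H^2(R_1)$. Hence, $k=z_t$ and $v=b^{-1}Dz$ belong to $H^1(R_1)$. The size of their $H^1$ norms will not be used. We also get $k=f''$ on $W$, and so $(iii)$ holds.\medskip

\textbf{Step 3:} \textit{Differentiation in $t$.} Differentiating \eqref{eq:cons}, we obtain the first two equations in \eqref{eq:system}, with
\begin{gather*}
F=-\big(G_{ppz}v^2+2G_{pzz}vk+G_{zzz}k^2\big),\\
g_0=-G_{ppp},\qquad g_1=-2G_{ppz},\qquad g_2=-G_{pzz}.
\end{gather*}
The $t$-derivatives of $\sigma$ and $g_i$ involve only $v$, $k$, and derivatives of $G$ in $(p,z)$. This proves $(ii)$.
\end{proof}

\section{De Giorgi iteration}\label{s:DG}

The goal of this section is the following estimate, which does not depend on $\inf\mu$.

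\begin{prop}\label{prop:DG}
For all $L\ge1$ and $\vep\in(0,1)$, there is $\delta=\delta(L,\vep)\in(0,\vep/2]$ such that the following holds. If $(v,k)$ is an $L$-admissible pair with
\begin{equation}\label{eq:small}
\int_{R_1}(k^2+\mu v^2)\le\delta\qquad\text{and}\qquad|k|\le\delta\ \text{ on }W,
\end{equation}
then $|v|\le\vep$ and $|k|\le\vep$ on $\overline R_{1/4}$.
\end{prop}

We fix an $L$-admissible pair satisfying \eqref{eq:small} with $\delta\le1$. In the three lemmas below, $C$ depends only on $L$. Define
$$
\E:=k_t^2+\mu v_t^2 .
$$
By \eqref{eq:system}, and since $b|v_t|\le L\sqrt\mu\,|v_t|$,
\begin{equation}\label{eq:control}
|Dv|+|k_t|+|k_y|\le C(1+\sqrt{\E}).
\end{equation}
The derivative $v_t$ is not controlled in this way, and terms that are linear in it must be integrated by parts.

\subsection{A Caccioppoli inequality}
We will use the formula
\begin{equation}\label{eq:stokes}
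\int_{R_1}(\Phi_t\Psi_y-\Phi_y\Psi_t)=\int_W\Phi\,\Psi_t\,dt .
\end{equation}
It holds for $\Phi,\Psi\in H^1(R_1)$ if $\Phi$ vanishes near $\partial R_1\setminus W$ and $\Psi$ has a $C^1$ trace on $W$. Indeed, it is clear if $\Psi$ depends only on $t$, and it follows by approximation if the trace of $\Psi$ on $W$ is zero.

\begin{lem}\label{lem:cacc}
Let $w$ be one of the functions $\pm v$, $\pm k$. Let $|\ell|\le L+1$, with $\ell\ge\delta$ if $w=\pm k$. Let $\chi\in C^1(\R)$ and $\eta\in C^1_c((-1,1)^2)$ take values in $[0,1]$, with $\chi=0$ on $(-\infty,\ell]$. Then
\begin{equation}\label{eq:cacc}
\int_{R_1}\eta^2\chi(w)\,\E\le C\Lambda\int_A\big(1+\eta\sqrt{\E}\big),
\end{equation}
where $A=R_1\cap\{w>\ell\}\cap\operatorname{supp}\eta$ and $\Lambda=(1+\|\chi'\|_\infty)(1+\|\nabla\eta\|_\infty)$.
\end{lem}

\begin{proof}
Let $\mathcal J:=v_tk_y-v_yk_t=v_t\,Dk-k_t\,Dv$. By \eqref{eq:system},
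$$
L^{-1}\E\le a k_t^2+b v_t^2=\mathcal J-Qv_t+Fk_t .
$$
We multiply by $\eta^2\chi(w)$ and integrate. The contribution of $Fk_t$ is bounded by the right-hand side of \eqref{eq:cacc}. We show the same for the other two terms.\medskip

\textbf{Step 1:} \textit{The Jacobian.} Let $X$ be the primitive of $\xi\mapsto\chi(\pm\xi)$ that vanishes where $\pm\xi\le\ell$, the sign being the one in the definition of $w$. Then $|X|\le C$ on $[-L,L]$.\medskip

\underline{Case 1:} $w=\pm k$. Apply \eqref{eq:stokes} with $\Phi=\eta^2v$ and $\Psi=X(k)$. Since $\ell\ge\delta$, we have $\Psi=0$ on $W$. Hence,
$$
\int_{R_1}\eta^2\chi(w)\mathcal J=-2\int_{R_1}\eta\,v\,\chi(w)\,(\eta_tk_y-\eta_yk_t),
$$
and the bound follows from \eqref{eq:control}.\medskip

\underline{Case 2:} $w=\pm v$. Apply \eqref{eq:stokes} with $\Phi=\eta^2X(v)$ and $\Psi=k$:
$$
\int_{R_1}\eta^2\chi(w)\mathcal J=-2\int_{R_1}\eta X(v)(\eta_tk_y-\eta_yk_t)+\int_W\Phi\,k_t\,dt .
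$$
The first term is again bounded using \eqref{eq:control}. In the second one, $|k_t|\le L$. If $W\ne\emptyset$, then since $(\sigma|\Phi|)_t$ has integral zero,
$$
\int_W|\Phi|\,dt=-\int_{R_1}\big(D|\Phi|+\sigma_t|\Phi|\big)\le C\int_A\big(\Lambda+\eta|Dv|\big),
$$
and we use \eqref{eq:control} once more.\medskip

\textbf{Step 2:} \textit{The term $Qv_t$.} For $i=0,1,2$, regard $\chi(w)v^{2-i}k^i$ as a $C^1$ function $P_i$ of $(v,k)\in\R^2$. Set
$$
\Pi_i(v,k):=\int_{\xi_0}^vP_i(\xi,k)\,d\xi,
$$
with $\xi_0=\pm\ell$ if $w=\pm v$, and $\xi_0=0$ if $w=\pm k$. Then $\Pi_i$ and its derivatives vanish where $w\le\ell$. On $[-L,L]^2$, we have $|\Pi_i|\le C$ and $|\partial_k\Pi_i|\le C(1+\|\chi'\|_\infty)$. Since $P_iv_t=\partial_t[\Pi_i(v,k)]-\partial_k\Pi_i\,k_t$, integration by parts in $t$ gives
$$
\int_{R_1}\eta^2\chi(w)Qv_t=-\sum_{i=0}^2\int_A\Big((\eta^2g_i)_t\,\Pi_i+\eta^2g_i\,\partial_k\Pi_i\,k_t\Big).
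$$
In absolute value, this is at most $C\Lambda\int_A(1+\eta|k_t|)$.
\end{proof}

Assumption \eqref{eq:small} gives no direct information on $v$ where $\mu$ is small. We recover it from the third equation in \eqref{eq:system}.

\begin{lem}\label{lem:start}
We have $\int_{R_{1/2}}\E\le C$ and $\int_{R_{1/2}}v^4\le C\delta^{1/2}$.
\end{lem}

\begin{proof}
Fix a cut-off function $\eta$ as above, equal to one on $R_{1/2}$. Apply Lemma~\ref{lem:cacc} with $w=v$, $\ell=-L-1$, and $\chi=1$ on $[-L,\infty)$. Since $\E$ is integrable, Young's inequality gives $\int_{R_1}\eta^2\E\le C$. Next,
\begin{align*}
\int_{R_1}\eta^2\beta v^4=\int_{R_1}\eta^2v^3\mu_t
&=-\int_{R_1}\big(2\eta\eta_t\,\mu v^3+3\eta^2\mu v^2v_t\big)\\
&\le C\int_{R_1}\mu v^2+C\Big(\int_{R_1}\mu v^2\Big)^{1/2}\Big(\int_{R_1}\eta^2\E\Big)^{1/2},
\end{align*}
which is at most $C\delta^{1/2}$.
\end{proof}

\subsection{A degenerate Sobolev inequality}

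\begin{lem}\label{lem:sob}
Let $\varphi\in H^1(R_1)\cap C(\overline R_1)$ be nonnegative and vanish near $\partial R_1\setminus W$. Assume that $|v|\ge\ell>0$ on $\{\varphi>0\}$. Then, for every $\tau>0$,
$$
|\{\varphi>\tau\}|\le\frac{C}{\ell\,\tau^3}\Big(\int_{R_1}(D\varphi)^2+\mu\varphi_t^2\Big)^{3/2}.
$$
\end{lem}

\begin{proof}
We estimate the length of $\Sigma_y:=\{t:\varphi(t,y)>\tau\}$ in two ways.\medskip

\textbf{Step 1:} \textit{Along the streamlines.} Let $E(y):=\int_{-1}^1\mu\varphi_t^2\,dt$. Fix $y$ such that $\varphi(\cdot,y)\in H^1(-1,1)$, and let $I=(t_0,t_0+d)$ be a component of $\{\varphi(\cdot,y)>0\}$. Then $\varphi$ vanishes at both endpoints of $I$, and the continuous function $v$ has a constant sign on $I$. Suppose that $v\ge\ell$ on $I$; the other case is symmetric. Since $\mu>0$ and $\mu_t=\beta v$,
$$
\mu(t,y)\ge\frac\ell L\,(t-t_0)\quad\text{ on }I.
$$
Integrating $\varphi_t$ from the right endpoint and using the Cauchy--Schwarz inequality, we get
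$$
\varphi(t,y)^2\le E(y)\int_t^{t_0+d}\frac{dt'}{\mu(t',y)}\le\frac{L\,E(y)}{\ell}\,\log\frac{d}{t-t_0}.
$$
Thus $|\Sigma_y\cap I|\le d\exp\big(-\ell\tau^2/(LE(y))\big)$. We sum over the components and use $e^{-r}\le2r^{-2}$ to obtain
\begin{equation}\label{eq:slice1}
|\Sigma_y|\le4\Big(\frac{L\,E(y)}{\ell\,\tau^2}\Big)^2\qquad\text{for a.e. }y .
\end{equation}

\textbf{Step 2:} \textit{Across the streamlines.} For $|t|>1$, extend $\varphi$ by zero and $\sigma$ by $\sigma(\pm1,y)$. Let $\Xi(\xi,y)$ solve
$$
\partial_y\Xi=\sigma(\Xi,y),\qquad\Xi(\xi,1)=\xi .
$$
Since $|\sigma_t|\le L$, each $\Xi(\cdot,y)$ is a bi-Lipschitz map of $\R$ with constant $e^{2L}$. Since $|\sigma|\le L$, the map $(\xi,y)\mapsto(\Xi,y)$ is also bi-Lipschitz. The function $\tilde\varphi(\xi,y):=\varphi(\Xi(\xi,y),y)$ vanishes at $y=1$, and $\tilde\varphi_y=(D\varphi)(\Xi,y)$. Hence,
$$
\int_\R\sup_y\tilde\varphi(\xi,y)^2\,d\xi\le2\iint\tilde\varphi_y^2\,d\xi\,dy\le C\int_{R_1}(D\varphi)^2 .
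$$
Each $\Sigma_y$ is contained in the image of $\{\xi:\sup\tilde\varphi(\xi,\cdot)>\tau\}$ under $\Xi(\cdot,y)$. Therefore,
\begin{equation}\label{eq:slice2}
|\Sigma_y|\le\frac{C}{\tau^2}\int_{R_1}(D\varphi)^2 .
\end{equation}

The geometric mean of \eqref{eq:slice1} and \eqref{eq:slice2} is
$$
|\Sigma_y|\le\frac{C}{\ell\,\tau^3}\,E(y)\Big(\int_{R_1}(D\varphi)^2\Big)^{1/2},
$$
and it remains to integrate in $y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:DG}}
Now $C$ depends on $L$ and $\vep$. Let $\delta\le\vep/2$, and let $w$ be one of $\pm v$, $\pm k$. For $j\ge0$, set
\begin{gather*}
\ell_j=\vep(1-2^{-j-1}),\qquad r_j=\tfrac14+2^{-j-2},\\
A_j=\{w>\ell_j\}\cap R_{r_j},\qquad Y_j=\int_{A_j}(1+\E).
\end{gather*}
The sequence $Y_j$ is nonincreasing. By \eqref{eq:small}, Lemma~\ref{lem:start}, and Chebyshev's inequality,
\begin{equation}\label{eq:it0}
Y_0\le C,\qquad|A_0|\le C\delta^{1/2}.
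\end{equation}

Choose $\eta$ supported in $(-r_j,r_j)^2$ and equal to one on $R_{r_{j+1}}$. Choose $\chi$ equal to zero below $\ell_j$ and to one above $\ell_{j+1}$. We may assume that $|\nabla\eta|+|\chi'|\le C2^j$. Lemma~\ref{lem:cacc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:it1}
Y_{j+1}\le C4^j\int_{A_j}(1+\sqrt\E)\le C4^j|A_j|^{1/2}Y_j^{1/2}.
\end{equation}

Next, let $\varphi=\eta\,(w-\ell_j)^+$, so that $\varphi>\vep2^{-j-2}$ on $A_{j+1}$. If $w=\pm v$, then $|v|\ge\vep/2$ on $\{\varphi>0\}$, and \eqref{eq:control} gives
$$
\int_{R_1}(D\varphi)^2+\mu\varphi_t^2\le C4^jY_j .
$$
In this case we apply Lemma~\ref{lem:sob}. If $w=\pm k$, then \eqref{eq:control} gives $\int_{R_1}|\nabla\varphi|^2\le C4^jY_j$, and we apply the usual Sobolev inequality $\|\varphi\|_{L^3}\le C\|\nabla\varphi\|_{L^2}$. In both cases,
\begin{equation}\label{eq:it2}
|A_{j+1}|\le C8^j\,(4^jY_j)^{3/2}.
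\end{equation}
Combining \eqref{eq:it0}--\eqref{eq:it2}, we obtain
$$
Y_1\le C\delta^{1/4},\qquad Y_{j+2}\le C4^j|A_{j+1}|^{1/2}Y_j^{1/2}\le C\,32^j\,Y_j^{5/4}.
$$
If $\delta$ is small, this superlinear recursion forces $Y_{2i+1}\to0$. Hence, $\{w>\vep\}\cap R_{1/4}$ is a null set. By continuity, $w\le\vep$ on $\overline R_{1/4}$.\qed

\section{Blow-up analysis}\label{s:blowup}

\subsection{The rescaled flows}\label{ss:rescale}
Both theorems are proved by contradiction. Let $\Theta=|\nabla p|+|\nabla\theta|$ in the case of Theorem~\ref{thm:main1}, and $\Theta=|\nabla\bu|$ in the case of Theorem~\ref{thm:main2}. Suppose that there is a sequence of domains and flows satisfying the assumptions, for which $\sup_{\Omega_{1/2}}\Theta_j\to\infty$.

Let $x^j$ maximize $(3/4-|x|)\Theta_j(x)$, and set $d_j=3/4-|x^j|$ and $\lambda_j=\Theta_j(x^j)$. Then $d_j\lambda_j\to\infty$, and $\Theta_j\le2\lambda_j$ at all points of the domain within distance $d_j/2$ of $x^j$. System \eqref{eq:euler} is invariant under dilations, so we may replace the flows by
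$$
(\rho_j,\bu_j,p_j)(x^j+x/\lambda_j).
$$
Keeping the same notation, we obtain subsonic flows in $\Omega^j_{d_j\lambda_j/2}$, where $\Omega^j=\{x_2>f_j(x_1)\}$ contains the origin in its closure, and
\begin{equation}\label{eq:normal}
\Theta_j\le2,\qquad\Theta_j(0)=1,\qquad|f_j'|\le K,\qquad|f_j''|+|f_j'''|\le K/\lambda_j .
\end{equation}
Along a subsequence, $\Omega^j$ converges either to $\R^2$ or to a half-plane. In the second case, the walls converge to a line locally in $C^3$. Below, locally uniform convergence means uniform convergence on $\Omega^j_r$ for every fixed $r$.

\subsection{Proof of Theorem~\ref{thm:main1}}
By \eqref{eq:MP}, we may assume that $p_j=\rho_j^\gamma$.\medskip

\textbf{Step 1:} \textit{The energy vanishes.} For $R>1$, let $\eta=1$ in $B_R$, $\eta=\log(R^2/|x|)/\log R$ in $B_{R^2}\setminus B_R$, and $\eta=0$ elsewhere. For large $j$, Lemma~\ref{lem:energy} and \eqref{eq:normal} give
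$$
\int_{\Omega^j_R}|\nabla\theta_j|^2+(1-M_j^2)(\partial_sp_j)^2\le\frac{C}{\log R}+\frac{CR^2}{\lambda_j}.
$$
Letting $j\to\infty$ and then $R\to\infty$, we find that, for every $r>0$,
\begin{equation}\label{eq:vanish}
\int_{\Omega^j_r}|\nabla\theta_j|^2+(1-M_j^2)(\partial_sp_j)^2\to0 .
\end{equation}

\textbf{Step 2:} \textit{The streamlines become flat.} By \eqref{eq:normal} and \eqref{eq:vanish}, a subsequence of $\be_j$ converges locally uniformly to a constant unit vector. If the limiting domain is a half-plane, this vector is tangent to its boundary. After a fixed orthogonal change of variables, we have $\be_j\to(1,0)$, and the half-plane is $\{x_2>-d\}$ with $d\ge0$. The walls are then locally graphs of functions, again denoted by $f_j$, that converge to $-d$ in $C^3$.

Let $\psi_j$ be the stream function with $\psi_j(0)=0$. On any bounded set, $\partial_1\psi_j\to0$ uniformly, and for large $j$ the derivative $\partial_2\psi_j=\rho_ju_{j,1}$ lies between two positive constants depending only on $\gamma$ and $K$. In the half-plane case, $\psi_j$ equals a constant $y_0=y_0(j)\le0$ on the wall. Otherwise, we set $y_0=-\infty$. If $T$ is large and fixed, then for large $j$ the map $(x_1,\psi_j)$ sends $\overline{\Omega^j}\cap([-2,2]\times[-T,T])$ diffeomorphically onto a set containing $\overline R_2$.\medskip

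\textbf{Step 3:} \textit{Contradiction.} For large $j$, Lemma~\ref{lem:lagr} gives $L$-admissible pairs $(v_j,k_j)$, with $L$ independent of $j$. By \eqref{eq:vk}, \eqref{eq:vanish}, and $f_j''\to0$, they satisfy \eqref{eq:small} for any given $\delta>0$ once $j$ is large. By Proposition~\ref{prop:DG},
$$
v_j(0,0)\to0\qquad\text{and}\qquad k_j(0,0)\to0 .
$$
Now \eqref{eq:vk} and \eqref{eq:along} imply $\Theta_j(0)\to0$, contradicting \eqref{eq:normal}.\qed

\subsection{Proof of Theorem~\ref{thm:main2}}
The definition of $H$ can be written as
\begin{equation}\label{eq:bern}
\frac{q^2}{2}+\frac{\gamma}{\gamma-1}\,S\rho^{\gamma-1}=H .
\end{equation}
When $M\le1$, the second term lies between $2H/(\gamma+1)$ and $H$. Hence, $\rho$, $p$, and $c$ lie between positive constants, $\bu$ is bounded, and $\rho$ and $p$ are smooth functions of $(\bu,H,S)$ with bounded derivatives. By \eqref{eq:hyp2}, $\nabla H$ and $\nabla S$ are bounded. It is therefore enough to bound $\nabla\bu$.

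Suppose that this fails, and consider the rescaled flows of Subsection~\ref{ss:rescale}. The functions $\rho_j,\bu_j,p_j$ are locally uniformly Lipschitz. By \eqref{eq:hyp2}, each of $\nabla H_j$, $\nabla S_j$, and $\omega_j$ is $\lambda_j^{-1}$ times a function that is locally bounded in $C^{0,\alpha}$. Thus
\begin{equation}\label{eq:novort}
\nabla H_j,\ \nabla S_j,\ \omega_j\to0\quad\text{ in }C^{0,\alpha}(\Omega^j_r),\quad\text{for every }r>0 .
\end{equation}

\textbf{Step 1:} \textit{The limit is a uniform flow.} A subsequence converges locally uniformly to a bounded Lipschitz flow with constant $H$ and $S$, such that $M\le1$, $\omega=0$, and $\dv(\rho\bu)=0$. If it is defined in a half-plane, then it satisfies the slip condition, and we extend it to $\R^2$ by reflection. By \eqref{eq:bern} and $\omega=0$,
$$
\partial_i(\rho\bu)=\mathbb A\nabla u_i,\qquad\text{where}\quad\mathbb A:=\rho\,(I-c^{-2}\bu\otimes\bu),\quad0\le\mathbb A\le CI .
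$$
Hence, $\dv(\mathbb A\nabla u_i)=0$. Testing with $\eta^2u_i$, where $\eta$ is the logarithmic cut-off used above, we get
$$
\int_{B_R}\mathbb A\nabla u_i\cdot\nabla u_i\le4\int_{\R^2}u_i^2\,\mathbb A\nabla\eta\cdot\nabla\eta\le\frac{C}{\log R}.
$$
Letting $R\to\infty$ gives $\mathbb A\nabla u_i=0$, so $\rho\bu$ is constant. Since $d(\rho q)/dq=\rho(1-M^2)$, the function $\rho q$ is strictly increasing in $q$ on the range $M\le1$. Therefore, $\bu$ is a constant vector $\bu_\infty$.\medskip

\textbf{Step 2:} \textit{Contradiction.} We show that $\nabla\bu_j(0)\to0$, which contradicts \eqref{eq:normal}.\medskip

\underline{Case 1:} $\bu_\infty\ne0$. Fix $R\ge1$. For large $j$, the flows $(\rho_j,\bu_j,p_j)(Rx)$ and their domains satisfy \eqref{eq:wall} and \eqref{eq:hyp1} in $B_1$, with a constant independent of $R$ and $j$. By Theorem~\ref{thm:main1},
$$
\limsup_{j\to\infty}\big(|\nabla p_j(0)|+|\nabla\theta_j(0)|\big)\le\frac CR .
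$$
Near the limiting state, $\bu$ is a smooth function of $(p,\theta,H,S)$. Since $R$ is arbitrary, the claim follows from \eqref{eq:novort}.\medskip

\underline{Case 2:} $\bu_\infty=0$. Let $\Psi_j$ be the stream function of the rescaled flow. We normalize it to vanish on the wall in the half-plane case, and at the origin otherwise. Then $\Psi_j\to0$ locally uniformly. We drop the index $j$. Substituting $q=|\nabla\Psi|/\rho$ in \eqref{eq:bern} and differentiating, we get
\begin{equation}\label{eq:gradrho}
(c^2-q^2)\nabla\log\rho=\mathbf g-\rho^{-1}\nabla^2\Psi\,\bu^\perp,\qquad\mathbf g:=\nabla H-\frac{\gamma\rho^{\gamma-1}}{\gamma-1}\nabla S .
\end{equation}
Since $\Delta\Psi=\nabla\log\rho\cdot\nabla\Psi-\rho\omega$, it follows that
$$
\Delta\Psi+\frac{\nabla^2\Psi\,\bu^\perp\cdot\bu^\perp}{c^2-q^2}=\frac{\rho\,\mathbf g\cdot\bu^\perp}{c^2-q^2}-\rho\omega .
$$
As $q_j\to0$, on bounded sets these equations are uniformly elliptic, with uniformly Lipschitz coefficients. By \eqref{eq:novort}, their right-hand sides tend to zero in $C^{0,\alpha}$. The interior and boundary Schauder estimates \cite[Chapter~6]{GT01} give $\nabla^2\Psi_j(0)\to0$. Then $\nabla\rho_j(0)\to0$ by \eqref{eq:gradrho}, and the claim follows from $\bu_j^\perp=\nabla\Psi_j/\rho_j$.\qed

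\subsection{Proof of Corollary~\ref{cor:limit}}
The assumptions of both theorems are preserved when a smaller disc is translated and dilated to $B_1$. The gradient bounds therefore hold on every compact subset of $\Omega_1$, uniformly in $j$. The statements about regularity and uniform convergence follow from the Arzel\`a--Ascoli theorem, since the limit is identified almost everywhere. The streamlines are the integral curves of the fields $\be_j$, which are locally uniformly Lipschitz. Their convergence follows from Gronwall's inequality.\qed

\section{Optimality}\label{s:example}

We look for flows that are homogeneous in the radial variable. Rotational flows of this kind generalize the Prandtl--Meyer flows and are classical; see \cite{P52}. We choose the degree so that the sonic state is a saddle point of the resulting ordinary differential equation, as at the throat of a de Laval nozzle.

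\begin{proof}[Proof of Theorem~\ref{thm:main3}]
\textbf{Step 1:} \textit{Homogeneous solutions.} In polar coordinates $(r,\phi)$, let
\begin{gather*}
\bu=U(\phi)\,e_r+V(\phi)\,e_\phi,\qquad p=r^{\gamma/2}P(\phi),\\
c^2=\frac{\gamma+1}{2}-\frac{\gamma-1}{2}(U^2+V^2),\qquad\rho=\frac{\gamma p}{c^2}.
\end{gather*}
Then $H$ is constant, and the sonic speed is one. Set
$$
N:=c^2-V^2=\frac{\gamma+1}{2}(1-V^2)-\frac{\gamma-1}{2}U^2,
$$
and suppose that $N,V,P>0$ and
\begin{equation}\label{eq:ode}
U'=V-\frac{c^2}{2V},\qquad V'=-U-\frac{c^2U}{2N},\qquad\frac{P'}{P}=\frac{\gamma UV}{2N}.
\end{equation}
The two components of $\rho\bu\cdot\nabla\bu=-\nabla p$ are
$$
VU'-V^2=-\frac{c^2}{2},\qquad V(V'+U)=-\frac{c^2}{\gamma}\frac{P'}{P},
$$
and they hold by \eqref{eq:ode}. Since $H$ is constant, they imply $\bu\cdot\nabla S=0$. The continuity equation is then equivalent to $\bu\cdot\nabla\log p+\gamma\dv\bu=0$, and indeed
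$$
\frac{\gamma U}{2}+V\frac{P'}{P}+\gamma(U+V')=\frac{\gamma U}{2}\Big(1+\frac{V^2-c^2}{N}\Big)=0 .
$$
Thus \eqref{eq:ode} gives analytic solutions of the Euler equations.\medskip

\textbf{Step 2:} \textit{A subsonic family.} For small $\vep>0$, solve \eqref{eq:ode} with $U(0)=0$, $N(0)=\vep$, and $P(0)=1$. As long as $N>0$ and $|U|+N$ is small, both $V$ and $c$ equal $1+O(|U|+N)$. Using $N'=-(\gamma+1)VV'-(\gamma-1)UU'$, we get
$$
U'=\frac12+O(|U|+N),\qquad(N^2)'=(\gamma+1)\,U\,\big(1+O(|U|+N)\big).
$$
In particular, $U$ has the sign of $\phi$, $N\ge\vep$, and $|U|+N\le\vep+C|\phi|$. By continuation, the solution exists on an interval $|\phi|\le\phi_0$ that is independent of $\vep$, and
\begin{equation}\label{eq:expansion}
U=\frac\phi2\big(1+O(\vep+|\phi|)\big),\qquad N^2=\vep^2+\frac{\gamma+1}{4}\,\phi^2\big(1+O(\vep+|\phi|)\big).
\end{equation}
Hence, $|U|\le CN$, and by \eqref{eq:ode} the functions $U,V,P$ are Lipschitz, uniformly in $\vep$. If $\phi_0$ is small, then $c^2-q^2=N-U^2\ge N/2>0$, so the flows are subsonic.

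Restrict the flows to a fixed small disc centered at $(r,\phi)=(1,0)$. There, \eqref{eq:hyp1} holds uniformly in $\vep$. The stream function $\psi=-r\rho V/(1+\gamma/2)$ stays in a fixed compact subset of $(-\infty,0)$. The function $S\,|\psi|^{\gamma(\gamma-1)/(\gamma+2)}$ is independent of $r$ and constant along streamlines. Since $V>0$, it is constant. Thus $S$ is a multiple of a power of $|\psi|$, and the assumptions of Theorem~\ref{thm:main2} also hold uniformly.\medskip

\textbf{Step 3:} \textit{The limit.} Along a sequence $\vep\to0$, the flows converge uniformly, and \eqref{eq:ode} holds in the limit for $\phi\ne0$. By \eqref{eq:expansion}, the limit satisfies
\begin{gather*}
\frac{\gamma+1}{2}(1-q^2)=c^2-q^2=\frac{\sqrt{\gamma+1}}{2}\,|\phi|+O(\phi^2),\\
P=1+\frac{\gamma}{2\sqrt{\gamma+1}}\,|\phi|+O(\phi^2).
\end{gather*}
It is sonic exactly on $\{\phi=0\}$, and neither $q$ nor $p$ is differentiable there. Translating and dilating the disc to $B_1$ completes the proof.
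\end{proof}

\end{document}
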